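\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newcommand{\kla}[1]{\langle #1\rangle}
\newcommand{\st}{\;|\;}
\newcommand{\seq}[2]{\langle #1\st #2\rangle}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{{\restriction}}
\newcommand{\To}{\longrightarrow}
\newcommand{\up}{\mathbin{\uparrow}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\V}{\mathrm{V}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\WRP}{\mathsf{WRP}}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\SR}{\mathsf{SR}}
\newcommand{\FAp}{\mathsf{FA}^{+}(\sigma\text{-closed})}

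\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\begin{document}

\title[Weak reflection implies reflection below $\aleph_\omega$]{The weak reflection principle implies the reflection principle below $\aleph_\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weak reflection principle $\WRP(\lambda)$ says that every stationary subset of $[\lambda]^\omega$ reflects to a set of size $\omega_1$ containing $\omega_1$. The reflection principle $\RP(\lambda)$ asks in addition that the order type of this set have uncountable cofinality. It is shown in $\ZFC$ that $\WRP(\omega_{n+1})$ implies $\RP(\omega_n)$ for $2\le n<\omega$, so that the two principles are equivalent below $\aleph_\omega$. Earlier results of this kind assumed simultaneous reflection or instances of $\GCH$. We also show that the passage from $\omega_n$ to $\omega_{n+1}$ is necessary for every $n$, which was known for $n=2$ by a theorem of Krueger.
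\end{abstract}
\keywords{Stationary reflection, weak reflection principle, forcing axioms, ladder systems}
\subjclass[2020]{03E05, 03E35, 03E57}
\maketitle

\section{Introduction}

Foreman, Magidor and Shelah \cite{FMS} derived from Martin's Maximum what is now called the \emph{weak reflection principle}, $\WRP$: for every regular $\lambda\ge\omega_2$, every stationary $S\sub[\lambda]^\omega$ reflects to some $X\sub\lambda$ of size $\omega_1$ with $\omega_1\sub X$. The principles that were later extracted from forcing axioms say much more about $X$. Todor\v{c}evi\'c's strong reflection principle, the diagonal reflection principle of Cox \cite{Cox:DRP} and the diagonal strong reflection principle of Cox and Fuchs \cite{CF} all produce a reflecting set that comes from a continuous $\in$-chain. The least that such a chain guarantees is that the order type of $X$ has cofinality $\omega_1$. Adding just this requirement to $\WRP$ results in the \emph{reflection principle}, $\RP$.

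It is an old problem whether $\RP$ is really stronger than $\WRP$. The following was known.
\begin{enumerate}[label=(\arabic*)]
\item Foreman and Todor\v{c}evi\'c \cite{FT} obtained reflecting sets of cofinality $\omega_1$ from the \emph{simultaneous} reflection of three stationary sets.
\item K\"onig, Larson and Yoshinobu \cite{KLY} obtained them under assumptions on cardinal arithmetic. In particular, $\WRP(\omega_2)$ implies $\RP(\omega_2)$ if $2^{\omega_1}=\omega_2$.
\item Krueger \cite{Krueger}, following work of Sakai \cite{Sakai:partial}, showed from large cardinals that $\WRP(\omega_2)$ alone does not imply $\RP(\omega_2)$.
\end{enumerate}
Reflection does not supply the arithmetic needed in (2): by \cite[Section 7]{CF}, even the internally approachable diagonal reflection principle is compatible with arbitrarily large values of $2^{\omega_1}$. So these results left open whether the full principle $\WRP$ implies even $\RP(\omega_2)$, and (3) suggested that it might not.

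We show that it does, and we determine how the two principles are related at each $\omega_n$. For $2\le n<\omega$:
\begin{enumerate}[label=(\Alph*)]
\item $\WRP(\omega_{n+1})$ implies $\RP(\omega_n)$, in $\ZFC$ (Theorem \ref{thm:main}).
\item If a supercompact cardinal is consistent, then $\WRP(\omega_n)$ does not imply $\RP(\omega_n)$. For $n=2$ this is Krueger's theorem. We prove it for $n\ge3$, and in fact at the successor of any regular $\nu\ge\omega_2$ (Theorem \ref{thm:separation}).
\end{enumerate}
Thus $\WRP$ holds at all $\omega_n$ if and only if $\RP$ does, and their instances interleave in a strict hierarchy:
\[\cdots\implies\WRP(\omega_4)\implies\RP(\omega_3)\implies\WRP(\omega_3)\implies\RP(\omega_2)\implies\WRP(\omega_2).\]
We do not settle the problem above $\aleph_\omega$. There, our argument only restricts what a counterexample can look like (Corollary \ref{cor:large}).

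The idea behind (A) is as follows. Along a filtration of a set $X\sub\lambda$ of countable cofinality, the supremum of the countable sets $y$ becomes constant, and so do many other quantities, which we call \emph{stable}. The ordinal $y\cap\omega_1$ does not. To rule out such $X$, one would like to thin out $S$ so that $y\cap\omega_1$ can be computed from stable data. This is impossible in the models for (B), so we thin out the lifting of $S$ to $[\lambda^+]^\omega$ instead. A countable $x\sub\lambda^+$ can be moved, without changing $x\cap\lambda$, so that $\sup x$ codes $x\cap\omega_1$. This is the mechanism behind Fuchs's lemma that liftings of stationary sets of ordinals are spread out; see \cite[Lemma 3.5]{Fuchs} and \cite[Section 2]{CF}. The new point is that $\sup x$ can at the same time be forced to stabilize, by making a cofinal subset of $x$ recognizable from stable data.

Here is the plan of the paper. Section \ref{sec:background} collects definitions and known facts. Section \ref{sec:stable} introduces stable functions, and Section \ref{sec:thinning} uses them to thin out liftings. In Section \ref{sec:consequences} we draw the consequences for $\WRP$, and in Section \ref{sec:limitations} we prove (B). Section \ref{sec:questions} lists some remaining problems.

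\section{Some background}
\label{sec:background}

We write $[A]^\omega$ for the set of countably infinite subsets of $A$, and $S^\lambda_\rho$ for the set of ordinals below $\lambda$ of cofinality $\rho$. If $X$ is a set of ordinals, then $\cf(X)$ is the cofinality of its order type. For $S\sub[A]^\omega$ and $A\sub B$, the \emph{lifting} of $S$ is
\[S\up[B]^\omega=\{x\in[B]^\omega\st x\cap A\in S\}.\]
The closure of a set $x$ under a function $h$ is denoted $\cl_h(x)$. The following standard facts (see \cite[Chapter 8]{Jech}) will be used without comment.

\begin{fact}
Let $A\sub B$ be uncountable.
\begin{enumerate}[label=\rm(\arabic*)]
\item For every club $C\sub[A]^\omega$, there is an $h:A^{{<}\omega}\To A$ such that every $x\in[A]^\omega$ closed under $h$ is in $C$.
\item The club filter on $[A]^\omega$ is closed under countable and diagonal intersections. Hence a choice function on a stationary set is constant on a stationary subset.
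\item If $S\sub[A]^\omega$, then $S$ is stationary iff $S\up[B]^\omega$ is stationary.
\end{enumerate}
\end{fact}

\begin{defn}
Let $\lambda\ge\omega_2$ be regular, and let
\[\calX_\lambda=\{X\sub\lambda\st\omega_1\sub X\text{ and }|X|=\omega_1\}.\]
A set $S\sub[\lambda]^\omega$ \emph{reflects} to $X\in\calX_\lambda$ if $S\cap[X]^\omega$ is stationary in $[X]^\omega$. The principle $\WRP(\lambda)$ says that every stationary $S\sub[\lambda]^\omega$ reflects to some $X\in\calX_\lambda$. The principle $\RP(\lambda)$ says that $X$ can be chosen with $\cf(X)=\omega_1$. We write $\WRP$ and $\RP$ for the assertions that these hold at every regular $\lambda\ge\omega_2$.
\end{defn}

If $\lambda\le\theta$ and a subset of $S\up[\theta]^\omega$ reflects to $X$, then $S$ reflects to $X\cap\lambda$. So $\WRP(\theta)$ implies $\WRP(\lambda)$.

\begin{fact}[Todor\v{c}evi\'c, see {\cite[Chapter 37]{Jech}}]
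\label{fact:arithmetic}
$\WRP(\omega_2)$ implies $2^\omega\le\omega_2$, and hence that $\omega_n^\omega=\omega_n$ for $2\le n<\omega$.
\end{fact}

\begin{fact}[Shelah \cite{Shelah:SCH}]
\label{fact:SCH}
$\WRP$ implies the singular cardinal hypothesis, and hence, by Fact \ref{fact:arithmetic}, that $\mu^\omega=\mu$ for every regular $\mu\ge\omega_2$.
\end{fact}

In Section \ref{sec:limitations}, we will use the forcing axiom $\FAp$. It holds after a supercompact cardinal is L\'evy collapsed to $\omega_2$ \cite{FMS}, so it is consistent with $\GCH$. We need it in the following well-known form; see the proof of \cite[Lemma 2.53]{Woodin}, and \cite[Section 2]{Cox:FA}.

\begin{fact}
\label{fact:FA}
Assume $\FAp$. Let $\Q$ be $\sigma$-closed, let $\dot B$ be a $\Q$-name for a stationary subset of $\omega_1$, let $\chi$ be a sufficiently large regular cardinal, and let $w\in H_\chi$. Then there are an $N\prec H_\chi$ of size $\omega_1$ with $\omega_1\cup\{\Q,\dot B,w\}\sub N$ and a filter $K$ on $\Q\cap N$ such that $K$ meets every dense subset of $\Q$ that belongs to $N$, and
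\[\dot B^K=\{i<\omega_1\st\exists r\in K\ \ r\Vdash\check\imath\in\dot B\}\]
is stationary.
\end{fact}

\section{Stable functions}
\label{sec:stable}

Fix a regular $\lambda\ge\omega_2$. Through Section \ref{sec:consequences}, we assume of every stationary $S\sub[\lambda]^\omega$ that each $y\in S$ is closed under the successor function and that $\delta_y=y\cap\omega_1$ is an ordinal. This amounts to intersecting $S$ with a club. If $S$ reflects to $X$, then $X$ has no largest element, so $\cf(X)$ is $\omega$ or $\omega_1$. The reflecting sets we want to exclude are those in
\[\calW_\lambda=\{X\in\calX_\lambda\st\cf(X)=\omega\}.\]

\begin{defn}
A function $\varphi$ with domain $[\lambda]^\omega$ is \emph{stable} if for every $X\in\calW_\lambda$, $\varphi$ is constant on a club subset of $[X]^\omega$. We denote this constant value by $\varphi(X)$.
\end{defn}

\begin{obs}
\label{obs:stable}
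\leavevmode
\begin{enumerate}[label=\rm(\arabic*)]
\item Constant functions are stable. If $\varphi_k$ is stable for each $k<\omega$, then so is $y\mapsto F(\seq{\varphi_k(y)}{k<\omega})$, for any function $F$.
\item If $\varphi_\alpha$ is stable for each $\alpha<\lambda$ and $X\in\calW_\lambda$, then for club many $y\in[X]^\omega$, we have $\varphi_\alpha(y)=\varphi_\alpha(X)$ for all $\alpha\in y$.
\item If $\varphi_\alpha$ is stable for each $\alpha<\lambda$, then so is the function that maps $y$ to the least $\alpha\in y$ with $\varphi_\alpha(y)=1$, and to $\lambda$ if there is no such $\alpha$.
\item There is a stable function $y\mapsto\seq{\ell_k(y)}{k<\omega}\in{}^\omega\lambda$ whose value is an increasing cofinal sequence in $y$ whenever $y$ has no largest element. For $X\in\calW_\lambda$, the sequence $\seq{\ell_k(X)}{k<\omega}$ is cofinal in $X$.
\end{enumerate}
\end{obs}

\begin{proof}
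Items (1) and (2) are the closure properties of the club filter on $[X]^\omega$. By (2), the function in (3) takes, on a club subset of $[X]^\omega$, the value $\min\{\alpha\in X\st\varphi_\alpha(X)=1\}$, or $\lambda$ if this set is empty. For (4), well-order ${}^\omega\lambda$ and map $y$ to the least increasing cofinal sequence in $y$, or to a fixed sequence if there is none. If $y\in[X]^\omega$ contains the terms of the least increasing cofinal sequence in $X$, then $y$ is mapped to that sequence.
\end{proof}

We borrow the following notation from Sakai \cite{Sakai:partial}, who used it for $\lambda=\omega_2$.

\begin{defn}
For a stationary $S\sub[\lambda]^\omega$, $\SR_0(S)$ says that every stationary subset of $S$ reflects to a member of $\calW_\lambda$.
\end{defn}

\begin{obs}
\label{obs:bounding}
If $\SR_0(S)$ holds, $S_0\sub S$ is stationary and $\varphi:[\lambda]^\omega\To\omega_1$ is stable, then $\varphi$ is constant on a stationary subset of $S_0$.
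\end{obs}

\begin{proof}
For $X\in\calW_\lambda$, club many $y\in[X]^\omega$ satisfy $\varphi(y)=\varphi(X)\in y$. So the set $\{y\in S_0\st\varphi(y)\notin y\}$ reflects to no member of $\calW_\lambda$, and it is therefore nonstationary. Now press down.
\end{proof}

The next definition measures how far the members of a stationary set can be compressed by stable means.

\begin{defn}
Let $\mu$ be an infinite cardinal. A \emph{$\mu$-coding} of $S\sub[\lambda]^\omega$ is a sequence $\seq{\pi_\alpha}{\alpha<\lambda}$ of stable functions with values in $\mu$ such that for every $y\in S$, the map $\alpha\mapsto\pi_\alpha(y)$ is injective on $y$. If $S$ is stationary, then $\mu(S)$ is the least $\mu$ such that some stationary subset of $S$ has a $\mu$-coding.
\end{defn}

\begin{obs}
\label{obs:mu}
If $\SR_0(S)$ holds, then $\omega_1\le\mu(S)\le\lambda$.
\end{obs}

\begin{proof}
Setting $\pi_\alpha(y)=\alpha$ gives a $\lambda$-coding. Now let $\vec\pi$ be a $\mu$-coding of a stationary $S_0\sub S$, and let $S_0$ reflect to $X\in\calW_\lambda$. By Observation \ref{obs:stable}(2), the map $\alpha\mapsto\pi_\alpha(X)$ is injective on $X$. So $\mu$ is uncountable.
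\end{proof}

Say that two functions are \emph{almost different on $S_0$} if they agree only on a nonstationary subset of $S_0$. A coding yields $\lambda^+$ many stable functions that are pairwise almost different. The case $\mu=\omega_1$ of the following lemma adapts Shelah's counting argument for strongly almost disjoint families \cite[Chapter VII, Lemma 4.9]{Shelah:CA}.

\begin{lem}
\label{lem:labels}
Suppose that the stationary set $S_0\sub[\lambda]^\omega$ has a $\mu$-coding, where $\mu^\omega=\mu$ or $\mu=\omega_1$. Then there are stable functions $f_\xi:[\lambda]^\omega\To\mu$, for $\xi<\lambda^+$, which are pairwise almost different on $S_0$.
\end{lem}

\begin{proof}
Let $\vec\pi$ be the coding. Fix functions $g_\xi:\lambda\To\lambda$, for $\xi<\lambda^+$, any two of which agree only on a bounded subset of $\lambda$. Define $r_\xi(y):\omega\To\mu$ by
\[r_\xi(y)(k)=\pi_{g_\xi(\ell_k(y))}(y).\]
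Each $r_\xi$ is stable: on a club subset of $[X]^\omega$ we have $\ell_k(y)=\ell_k(X)$ for all $k$, and there $r_\xi$ is given by a fixed countable list of stable functions.

\medskip
\noindent\emph{Case 1:} $\mu^\omega=\mu$.

Let $\zeta\ne\xi$. Club many $y$ are closed under $g_\zeta$ and $g_\xi$ and contain an ordinal above which these functions differ everywhere. If $y\in S_0$ is such, then for large $k$, $g_\zeta(\ell_k(y))$ and $g_\xi(\ell_k(y))$ are distinct members of $y$. Hence $r_\zeta(y)\ne r_\xi(y)$. So we can obtain $f_\xi$ by composing $r_\xi$ with an injection from ${}^\omega\mu$ to $\mu$.

\medskip
\noindent\emph{Case 2:} $\mu=\omega_1$.

It suffices to define $f_\xi$ for $\lambda\le\xi<\lambda^+$, with values in $\omega_1\times\omega_1$. For every $\zeta<\lambda^+$, let
\[i_\zeta(y)=\sup_{k<\omega}r_\zeta(y)(k)<\omega_1.\]
This is a stable function. For $\lambda\le\xi<\lambda^+$, fix a bijection $e_\xi:\lambda\To\xi$. Since $\lambda$ is regular, there is a $d_\xi:\lambda\To\lambda$ such that
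\[g_{e_\xi(\alpha')}(\varepsilon)\ne g_{e_\xi(\alpha)}(\varepsilon)\quad\text{whenever }\alpha'<\alpha<\lambda\text{ and }\varepsilon\ge d_\xi(\alpha).\]
Let $Y$ be a member of $[\lambda]^\omega$ or of $\calW_\lambda$. Call $Y$ \emph{$\xi$-suitable} if it is closed under $d_\xi$ and under $\kla{\alpha,\varepsilon}\mapsto g_{e_\xi(\alpha)}(\varepsilon)$, and $\alpha\mapsto\pi_\alpha(Y)$ is injective on $Y$. Let
\[L_\xi(Y)=\{\zeta\in e_\xi``Y\st i_\zeta(Y)=i_\xi(Y)\}.\]
For $y\in[\lambda]^\omega$, set $f_\xi(y)=\kla{i_\xi(y),\otp(L_\xi(y))}$ if $y$ is $\xi$-suitable, and $f_\xi(y)=\kla{0,0}$ otherwise.

To see that $f_\xi$ is stable, let $X\in\calW_\lambda$. If $X$ is not $\xi$-suitable, then finitely many elements of $X$ witness this, so club many $y\in[X]^\omega$ are not $\xi$-suitable either. Suppose then that $X$ is $\xi$-suitable. For $\alpha\in X$, let $k_\alpha$ be the least $k$ with $\ell_k(X)\ge d_\xi(\alpha)$. If $\alpha\ne\alpha'$ are in $X$ and $k_\alpha=k_{\alpha'}=k$, then $g_{e_\xi(\alpha)}$ and $g_{e_\xi(\alpha')}$ map $\ell_k(X)$ to distinct members of $X$. So the map
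\[\alpha\mapsto\kla{k_\alpha,\ r_{e_\xi(\alpha)}(X)(k_\alpha)}\]
is injective on $X$. It sends every $\alpha$ with $e_\xi(\alpha)\in L_\xi(X)$ into $\omega\times(i_\xi(X)+1)$. Hence $L_\xi(X)$ is countable. By Observation \ref{obs:stable}(2), club many $y\in[X]^\omega$ are then $\xi$-suitable and satisfy $i_\xi(y)=i_\xi(X)$ and $L_\xi(y)=L_\xi(X)$. So $f_\xi$ is stable.

Finally, let $\lambda\le\zeta<\xi$. Club many $y$ have the closure properties required for $\zeta$-suitability and $\xi$-suitability, and satisfy $\zeta\in e_\xi``y$ and $e_\zeta``y=(e_\xi``y)\cap\zeta$. Let $y\in S_0$ be such. Then $y$ is $\zeta$-suitable and $\xi$-suitable. If $i_\zeta(y)=i_\xi(y)$, then $\zeta\in L_\xi(y)$ and $L_\zeta(y)=L_\xi(y)\cap\zeta$, so these two sets have different order types. Thus $f_\zeta(y)\ne f_\xi(y)$.
\end{proof}

If $\mu$ is minimal, then $\lambda$ many stable functions suffice to guess any countably many others.

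\begin{lem}
\label{lem:guessing}
Suppose that $\SR_0(S)$ holds and that $\mu=\mu(S)$ is a successor cardinal with $\mu=\omega_1$ or $\mu^\omega=\mu$. Let $S_0\sub S$ be a stationary set that has a $\mu$-coding. Then there is a family $\calG$ of at most $\lambda$ stable functions, whose values are countable subsets of $\mu$, with the following property. Whenever $\seq{\varphi_k}{k<\omega}$ is a sequence of stable functions with values in $\mu$, there is a $G\in\calG$ such that
\[\{y\in S_0\st\forall k<\omega\ \ \varphi_k(y)\in G(y)\}\]
is stationary.
\end{lem}

\begin{proof}
If $\mu=\omega_1$, let $\calG$ consist of the constant functions whose value is a countable ordinal, and apply Observation \ref{obs:bounding} to $y\mapsto\sup_k(\varphi_k(y)+1)$.

Now let $\mu=\rho^+=\mu^\omega$. Since members of ${}^\omega\mu$ can be coded by members of $\mu$, it suffices to find a family $\calF$ of at most $\lambda$ stable functions into $\mu$ such that every stable $\varphi:[\lambda]^\omega\To\mu$ agrees with a member of $\calF$ on a stationary subset of $S_0$.

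Let $\calH$ be a maximal family of stable functions into $\rho$ that are pairwise almost different on $S_0$. If $\calH$ had $\lambda$ distinct members, then by taking a diagonal intersection, we would find a club $C$ such that they form a $\rho$-coding of $S_0\cap C$. So $|\calH|<\lambda$, by the minimality of $\mu$. By maximality, every stable function into $\rho$ agrees with a member of $\calH$ on a stationary subset of $S_0$.

Let $\vec\pi$ be a $\mu$-coding of $S_0$, and fix injections $b_\eta:\eta+1\To\rho$ for $\eta<\mu$. For $\alpha<\lambda$ and $H\in\calH$, define
\[F_{\alpha,H}(y)=b_{\pi_\alpha(y)}^{-1}(H(y)),\]
with value $0$ if this is undefined. Let $\calF$ be the set of these stable functions.

Let $\varphi:[\lambda]^\omega\To\mu$ be stable. The set
\[T=\{y\in S_0\st\forall\alpha\in y\ \ \pi_\alpha(y)\le\varphi(y)\}\]
is nonstationary, because the functions $y\mapsto b_{\varphi(y)}(\min\{\pi_\alpha(y),\varphi(y)\})$, for $\alpha<\lambda$, form a $\rho$-coding of $T$. Let $a(y)$ be the least $\alpha\in y$ with $\pi_\alpha(y)>\varphi(y)$, and let $a(y)=\lambda$ if there is none. By Observation \ref{obs:stable}(3), $a$ is stable. Hence so is the function
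\[\psi(y)=b_{\pi_{a(y)}(y)}(\varphi(y)),\]
where we put $\psi(y)=0$ if $a(y)=\lambda$. So $\psi$ agrees with some $H\in\calH$ on a stationary subset of $S_0\setminus T$. Pressing down, we may assume that $a$ has a constant value $\alpha$ on this set. There, $\varphi$ agrees with $F_{\alpha,H}$.
\end{proof}

\section{Thinning out the lifting of a stationary set}
\label{sec:thinning}

We now combine the two lemmas. The game in the following proof is a variant of one used by Veli\v{c}kovi\'c \cite{Velickovic}.

\begin{thm}
\label{thm:thinning}
Let $\lambda\ge\omega_2$ be regular with $\lambda^\omega=\lambda$. Suppose that $S\sub[\lambda]^\omega$ satisfies $\SR_0(S)$, and that $\mu=\mu(S)$ is a successor cardinal with $\mu=\omega_1$ or $\mu^\omega=\mu$. Then there is a stationary $S^*\sub S\up[\lambda^+]^\omega$ that reflects to no $X\in\calX_{\lambda^+}$ with $\cf(X\cap\lambda)=\omega$.
\end{thm}

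\begin{proof}
Let $S_0\sub S$ be a stationary set that has a $\mu$-coding. Let $\seq{f_\xi}{\xi<\lambda^+}$ and $\calG$ be given by Lemmas \ref{lem:labels} and \ref{lem:guessing}. By taking a diagonal intersection, we obtain a club $C\sub[\lambda^+]^\omega$ such that if $x\in C$ and $x\cap\lambda\in S_0$, then $\xi\mapsto f_\xi(x\cap\lambda)$ is injective on $x$. Fix a partition $\seq{E_\delta}{\delta<\omega_1}$ of $S^{\lambda^+}_\omega$ into stationary sets.

For $G\in\calG$, let $S_G$ be the set of all $x\in C$ such that, with $y=x\cap\lambda$,
\begin{enumerate}[label=(\alph*)]
\item $y\in S_0$,
\item $\sup x\in E_{\delta_y}$,
\item $\{\xi\in x\st f_\xi(y)\in G(y)\}$ is cofinal in $x$.
\end{enumerate}
By the following two claims, one of the sets $S_G$ can serve as $S^*$.

\medskip
\noindent\emph{Claim 1:} No $S_G$ reflects to an $X\in\calX_{\lambda^+}$ with $\cf(X\cap\lambda)=\omega$.

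Suppose it does, and let $W=X\cap\lambda\in\calW_\lambda$. By stability, there is a club $D\sub[X]^\omega$ such that every $x\in D$ satisfies
\[G(x\cap\lambda)=G(W)\quad\text{and}\quad f_\xi(x\cap\lambda)=f_\xi(W)\text{ for all }\xi\in x.\]
Any two elements of $X$ belong to a common member of $D\cap S_G$, so $\xi\mapsto f_\xi(W)$ is injective on $X$. Since $G(W)$ is countable, so is
\[L=\{\xi\in X\st f_\xi(W)\in G(W)\}.\]
If $x\in D\cap S_G$ and $L\sub x$, then $\sup x=\sup L$ by (c). By (b), all such $x$ have the same intersection with $\omega_1$. This is impossible, as they form a stationary subset of $[X]^\omega$ and $\omega_1\sub X$.

\medskip
\noindent\emph{Claim 2:} For some $G\in\calG$, $S_G$ is stationary.

Suppose not. For each $G\in\calG$, choose $h_G:(\lambda^+)^{{<}\omega}\To\lambda^+$ such that every $x\in[\lambda^+]^\omega$ closed under $h_G$ belongs to $C\setminus S_G$. For $G\in\calG$ and $y\in S_0$, consider the following game of length $\omega$. In round $k$, player I plays $\eta_k<\lambda^+$, and player II responds with $\xi_k<\lambda^+$. Player II wins if $\xi_k>\eta_k$ and $f_{\xi_k}(y)\in G(y)$ for all $k$, and
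\[\cl_{h_G}(y\cup\{\xi_k\st k<\omega\})\cap\lambda=y.\]
If II loses, she loses at a finite stage, so the game is determined.

Suppose II has a winning strategy $\tau$. Pick $\beta\in E_{\delta_y}$ above $\lambda$ and closed under $\tau$ and $h_G$. Let I play a sequence cofinal in $\beta$, let $\seq{\xi_k}{k<\omega}$ be the response according to $\tau$, and let $x=\cl_{h_G}(y\cup\{\xi_k\st k<\omega\})$. Then $x\in C$, $x\sub\beta$, the $\xi_k$ are cofinal in $\beta$, and $x\cap\lambda=y$. So $x\in S_G$, contrary to the choice of $h_G$.

Thus, for all $G\in\calG$ and $y\in S_0$, player I has a winning strategy $\sigma_{G,y}$. Since $\lambda^\omega=\lambda$, there are at most $\lambda$ of these strategies. So we can recursively choose a single sequence $\seq{\xi_k}{k<\omega}$ in $\lambda^+$ such that
\[\xi_k>\sigma_{G,y}(\xi_0,\ldots,\xi_{k-1})\quad\text{for all }k<\omega,\ G\in\calG\text{ and }y\in S_0.\]
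By the choice of $\calG$, there is a $G\in\calG$ such that for stationarily many $y\in S_0$, we have $f_{\xi_k}(y)\in G(y)$ for all $k$. Club many $y\in[\lambda]^\omega$ satisfy $\cl_{h_G}(y\cup\{\xi_k\st k<\omega\})\cap\lambda=y$. If $y$ has both properties, then II defeats $\sigma_{G,y}$ by playing $\seq{\xi_k}{k<\omega}$, a contradiction.
\end{proof}

\section{Consequences of the weak reflection principle}
\label{sec:consequences}

Below $\aleph_\omega$, the assumptions on $S$ in Theorem \ref{thm:thinning} can be dropped.

\begin{cor}
\label{cor:thinning}
Assume $2^\omega\le\omega_2$, let $2\le n<\omega$, and let $S\sub[\omega_n]^\omega$ be stationary. Then there is a stationary $S^*\sub S\up[\omega_{n+1}]^\omega$ that reflects to no $X\in\calX_{\omega_{n+1}}$ with $\cf(X\cap\omega_n)=\omega$.
\end{cor}

\begin{proof}
If $\SR_0(S)$ fails, take a stationary $S_0\sub S$ that reflects to no member of $\calW_{\omega_n}$, and let $S^*=S_0\up[\omega_{n+1}]^\omega$. If $\SR_0(S)$ holds, then $\mu(S)=\omega_m$ for some $m$ with $1\le m\le n$, by Observation \ref{obs:mu}. Since $\omega_k^\omega=\omega_k$ for $2\le k<\omega$, Theorem \ref{thm:thinning} applies.
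\end{proof}

\begin{thm}
\label{thm:main}
For $2\le n<\omega$, $\WRP(\omega_{n+1})$ implies $\RP(\omega_n)$. In particular, $\WRP$ implies $\RP(\omega_n)$ for every such $n$.
\end{thm}

\begin{proof}
Assume $\WRP(\omega_{n+1})$. Then $2^\omega\le\omega_2$, by Fact \ref{fact:arithmetic}. Given a stationary $S\sub[\omega_n]^\omega$, let $S^*$ be as in Corollary \ref{cor:thinning}, and let $S^*$ reflect to $X$. Then $S$ reflects to $X\cap\omega_n$. The cofinality of this set is not $\omega$, so it is $\omega_1$.
\end{proof}

\noindent\emph{Note:} It follows that $\WRP(\omega_3)$ fails in every model of $\WRP(\omega_2)+\neg\RP(\omega_2)$. So no strengthening of the large cardinal hypothesis in \cite{Krueger} can produce a model of $\WRP+\neg\RP(\omega_2)$.

\medskip
At larger cardinals, we obtain the following.

\begin{cor}
\label{cor:large}
Assume $\WRP$. Let $\lambda\ge\omega_2$ be regular, and let $S\sub[\lambda]^\omega$ be a stationary set that reflects to no $X\in\calX_\lambda$ with $\cf(X)=\omega_1$. Then $\mu(S)$ is an uncountable limit cardinal.
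\end{cor}

\begin{proof}
By $\WRP(\lambda)$, we have $\SR_0(S)$, so $\mu(S)$ is uncountable. If it were a successor cardinal, then Theorem \ref{thm:thinning} would apply, by Fact \ref{fact:SCH}. The resulting set $S^*$ would not reflect at all, contradicting $\WRP(\lambda^+)$.
\end{proof}

\section{Limitations}
\label{sec:limitations}

We now show that $\WRP(\omega_{n+1})$ cannot be replaced with $\WRP(\omega_n)$ in Theorem \ref{thm:main}. As in \cite{Sakai:partial} and \cite{Krueger}, the aim is a stationary set that satisfies $\SR_0$ but reflects to no set of cofinality $\omega_1$. We obtain it from a ladder system that combines two familiar properties: almost freeness, as studied in connection with the Fodor-type reflection principle of \cite{FJSSU}, and Shelah's uniformization property \cite{Shelah:Whitehead}.

Throughout this section, $\nu\ge\omega_2$ is regular and $\lambda=\nu^+$. Fix a stationary $E\sub S^\lambda_\omega$ such that $S^\lambda_\omega\setminus E$ is stationary and every member of $E$ is of the form $\nu\cdot\alpha$. Then every nonempty final segment of a member of $E$ contains $\nu$ many successor ordinals.

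\begin{defn}
A \emph{ladder system} on $a\sub\lambda$ is a sequence $c=\seq{c_\gamma}{\gamma\in a\cap E}$ such that each $c_\gamma\sub a$ is a set of successor ordinals of order type $\omega$, cofinal in $\gamma$. Let $B\sub a$.
\begin{enumerate}[label=(\arabic*)]
\item Given $t:B\cap E\To\omega$, the \emph{$t$-tail} of $c_\gamma$ is $c_\gamma$ without its first $t(\gamma)$ elements. The function $t$ \emph{separates} $B$ if these tails are pairwise disjoint. $B$ is \emph{free} if some function separates it.
\item $B$ is \emph{$c$-closed} if $c_\gamma\sub B$ for all $\gamma\in B\cap E$, and $c_\gamma\cap B$ is finite for all $\gamma\in(a\setminus B)\cap E$.
\end{enumerate}
\end{defn}

Distinct ladders have finite intersection, so countable sets are free.

\begin{obs}
\label{obs:free}
Let $c$ be a ladder system on $a$.
\begin{enumerate}[label=\rm(\arabic*)]
\item Suppose $B\sub B'\sub a$, $B$ is $c$-closed and $B'\setminus B$ is free. Then for every $\alpha\le\lambda$, every function separating $B\cap\alpha$ extends to one separating $B'\cap\alpha$.
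\item The union of a continuous increasing sequence of free $c$-closed sets is free.
\end{enumerate}
\end{obs}

\begin{proof}
For (1), take a function separating $B'\setminus B$, and increase it so that its tails miss $B$. For (2), apply (1) at successor stages and take unions at limit stages.
\end{proof}

\begin{lem}
\label{lem:ladders}
Let $c$ be a ladder system on $\lambda$ such that
\begin{enumerate}[label=\rm(\roman*)]
\item every $\alpha<\lambda$ is free,
\item every $f:E\To\nu$ is \emph{uniformized} by some $u:\lambda\To\nu$, meaning that for each $\gamma\in E$, $u(\varepsilon)=f(\gamma)$ for all but finitely many $\varepsilon\in c_\gamma$.
\end{enumerate}
Let
\[S_c=\{x\in[\lambda]^\omega\st\sup x\in E\text{ and }x\cap c_{\sup x}\text{ is infinite}\}.\]
Then $S_c$ is stationary and reflects to no $X\in\calX_\lambda$ with $\cf(X)=\omega_1$. Moreover, for every stationary $T\sub S_c$, there is a $\gamma\in E$ such that $T\cap[\gamma]^\omega$ is stationary in $[\gamma]^\omega$.
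\end{lem}

\begin{proof}
If $\gamma\in E$ is closed under $h:\lambda^{{<}\omega}\To\lambda$, then $\cl_h(c_\gamma)\in S_c$. So $S_c$ is stationary.

Suppose $S_c$ reflects to $X$, where $\cf(X)=\omega_1$, and let $t$ separate $\sup X$. Every $x\in S_c\cap[X]^\omega$ contains a point of the $t$-tail of $c_{\sup x}$. Pressing down, we may take this point to be the same for stationarily many $x$. These $x$ all have the same supremum, which contradicts $\cf(X)=\omega_1$.

For the last assertion, suppose that for every $\gamma\in E$ there is an $h_\gamma:\gamma^{{<}\omega}\To\gamma$ under which no member of $T\cap[\gamma]^\omega$ is closed. Fix surjections $e_\alpha:\nu\To\alpha$ for $0<\alpha<\lambda$. For $b\in\lambda^{{<}\omega}$ and $0<\alpha<\lambda$, choose $f_{b,\alpha}:E\To\nu$ such that
\[e_\alpha(f_{b,\alpha}(\gamma))=h_\gamma(b)\quad\text{whenever }b\in\gamma^{{<}\omega}\text{ and }h_\gamma(b)<\alpha,\]
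and let $u_{b,\alpha}$ uniformize $f_{b,\alpha}$. Pick an $x\in T$ without a largest element that is closed under $\kla{b,\alpha,\varepsilon}\mapsto e_\alpha(u_{b,\alpha}(\varepsilon))$, and let $\gamma=\sup x$. Given $b\in x^{{<}\omega}$, choose $\alpha\in x$ above $h_\gamma(b)$. Since $x\cap c_\gamma$ is infinite, it contains an $\varepsilon$ with $u_{b,\alpha}(\varepsilon)=f_{b,\alpha}(\gamma)$. Hence $h_\gamma(b)\in x$. So $x$ is closed under $h_\gamma$, a contradiction.
\end{proof}

Assume $\GCH$ in the ground model from now on. The following forcing adds a ladder system of this kind.

\begin{defn}
\label{def:forcing}
We define posets $\P_\eta$ by recursion on $\eta\le\lambda^+$. For each $\eta<\lambda^+$, we also choose a $\P_\eta$-name $\dot f_\eta$ for a function from $E$ to $\nu$. A condition in $\P_\eta$ is a tuple $p=\kla{a,c,d,u}$ such that:
\begin{enumerate}[label=(\arabic*)]
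\item $a\sub\lambda$, $|a|<\nu$, $c$ is a ladder system on $a$, and $a$ is free.
\item $d=\seq{d_\alpha}{\alpha\in a}$, where $d_\alpha$ separates $a\cap\alpha$.
\item $u=\seq{u_\zeta}{\zeta\in s}$, where $s\sub\eta$, $|s|<\nu$, and each $u_\zeta$ is a function from a subset of $a$ to $\nu$.
\item For $\zeta\in s$, the tuple $p\rest\zeta=\kla{a,c,d,u\rest\zeta}$ is in $\P_\zeta$. If $\gamma\in a\cap E$ and $c_\gamma\cap\dom(u_\zeta)$ is infinite, then $c_\gamma\sub\dom(u_\zeta)$, and $p\rest\zeta$ forces that $u_\zeta(\varepsilon)=\dot f_\zeta(\gamma)$ for all but finitely many $\varepsilon\in c_\gamma$.
\end{enumerate}
We write $a^p$, $c^p$, $d^p$, $u^p$, $s^p$ for the components of $p$, and we let $q\le p$ if:
\begin{enumerate}[label=(\alph*)]
\item $a^p\sub a^q$, $c^p\sub c^q$, $s^p\sub s^q$, $d^p_\alpha\sub d^q_\alpha$ for $\alpha\in a^p$, and $u^p_\zeta\sub u^q_\zeta$ for $\zeta\in s^p$,
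\item $a^p$ is $c^q$-closed,
\item for every $\zeta\in s^p$, either $u^q_\zeta=u^p_\zeta$ or $a^p\sub\dom(u^q_\zeta)$.
\end{enumerate}
\end{defn}

For a directed set $k$ of conditions, $\bigcup k$ denotes the tuple obtained by taking unions in each component, where the union is taken separately for each $d_\alpha$ and each $u_\zeta$.

\begin{lem}
\label{lem:forcing}
Let $\eta\le\lambda^+$.
\begin{enumerate}[label=\rm(\arabic*)]
\item If $\zeta\le\eta$, $p\in\P_\eta$ and $q\le p\rest\zeta$ in $\P_\zeta$, then $\kla{a^q,c^q,d^q,u^q\cup u^p\rest[\zeta,\eta)}$ is a common extension of $p$ and $q$. Hence $\P_\zeta$ is a regular suborder of $\P_\eta$.
\item If $k\sub\P_\eta$ is directed, $|k|<\nu$, and $\bigcup_{p\in k}a^p$ is free, then $\bigcup k$ is a condition and a lower bound for $k$.
\item $\P_\eta$ is $\sigma$-closed and ${<}\nu$-distributive.
\item For $\alpha<\lambda$, the set of $q$ with $\alpha\in a^q$ is dense. If $\gamma\in E\setminus a^p$ and $x$ is countable, then there is a $q\le p$ with $a^q=a^p\cup\{\gamma\}\cup c^q_\gamma$ and $c^q_\gamma\cap x=\emptyset$.
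\item For $p\in\P_\eta$ and $\zeta<\eta$, there is a $q\le p$ with $\zeta\in s^q$ and $a^p\sub\dom(u^q_\zeta)$.
\item $\P_\eta$ has the $\lambda$-c.c.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By induction on $\xi\in[\zeta,\eta]$, the restriction of the tuple to $\xi$ is a condition below $p\rest\xi$. Indeed, the ladders of $q$ that are not ladders of $p$ have finite intersection with $a^p$, so clause (4) of Definition \ref{def:forcing} makes no demand on them at coordinates in $[\zeta,\eta)$.

(2) Let $r=\bigcup k$. We show by induction on $\xi\le\eta$ that $r\rest\xi$ is a condition below $p\rest\xi$ for all $p\in k$. Only clauses (4) and (c) need an argument. Let $\zeta\in s^r$ and $\gamma\in a^r\cap E$, and take any $p\in k$ with $\zeta\in s^p$. If $u^r_\zeta\ne u^p_\zeta$, then some $q\in k$ below $p$ has $u^q_\zeta\ne u^p_\zeta$, so $a^p\sub\dom(u^q_\zeta)$. This gives (c). For (4), we may assume that $\gamma\in a^p$. If $u^r_\zeta=u^p_\zeta$, then the requirement for $\zeta$ and $\gamma$ is inherited from $p$. Otherwise it is inherited from $q$, since $c^r_\gamma\sub a^p\sub\dom(u^q_\zeta)$.

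(3) Consider a decreasing sequence of limit length less than $\nu$ in which unions are taken at limit stages. By Observation \ref{obs:free}(2), item (2) applies to it. Both assertions follow.

(4) If the ordinal to be added is in $E$, choose a ladder for it that is disjoint from $a^p\cup x$, and add the points of this ladder as well. They are not in $E$. The enlarged set is free, and Observation \ref{obs:free}(1) allows us to extend the functions $d^p_\alpha$. Choose the new functions $d_\alpha$ arbitrarily, subject to clause (2), and leave $u^p$ unchanged.

(5) We may assume that $\zeta\in s^p$, by adding the empty function if necessary. By (3), there is a $q_0\le p\rest\zeta$ in $\P_\zeta$ that forces $\dot f_\zeta\rest(a^p\cap E)$ to be a specific function $f$. Let $t$ separate $a^p$. We extend $u^p_\zeta$ to a function $u'$ on $a^p$. For each $\gamma\in a^p\cap E$, give the value $f(\gamma)$ to those points of the $t$-tail of $c^p_\gamma$ that are not in $\dom(u^p_\zeta)$, and give the value $0$ to all remaining new points. Each $c^p_\gamma$ is either contained in $\dom(u^p_\zeta)$ or meets it in a finite set, so $u'$ is eventually equal to $f(\gamma)$ on $c^p_\gamma$. The other ladders of $q_0$ meet $a^p$ in a finite set. So $q_0$, with $u'$ added at $\zeta$, is a condition below $p\rest(\zeta+1)$. Now apply (1).

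(6) Call $p$ \emph{flat} if $\dom(u^p_\zeta)=a^p$ for all $\zeta\in s^p$. By (3) and (5), every $p$ has an extension $q$ with $a^p\sub\dom(u^q_\zeta)$ for all $\zeta\in s^p$. Repeating this $\omega$ times and taking the union, we see that the flat conditions are dense.

So let $\seq{p_\alpha}{\alpha\in S^\lambda_\nu}$ be a sequence of flat conditions. Using Fodor's lemma, the $\Delta$-system lemma and $\nu^{{<}\nu}=\nu$, we find $\alpha<\alpha'$ such that $p=p_\alpha$ and $q=p_{\alpha'}$ have the following properties:
\begin{itemize}
\item $a^p\sub\alpha'$, and $a^p\cap\alpha=a^q\cap\alpha'$. Call this set $R$; it is bounded in $\alpha$.
\item $c^p\rest R=c^q\rest R$, $d^p\rest R=d^q\rest R$, and $u^p_\zeta\rest R=u^q_\zeta\rest R$ for all $\zeta\in s^p\cap s^q$.
\end{itemize}
Let $a=a^p\cup a^q$ and $c=c^p\cup c^q$. We have $a^p\cap a^q=R$, and $c_\gamma\cap R$ is finite for $\gamma\in(a\setminus R)\cap E$. So both $a^p$ and $a^q$ are $c$-closed. By Observation \ref{obs:free}(1), $a$ is free, and each $d^q_\beta$ with $\beta\in a^q\setminus R$ extends to a function $d_\beta$ separating $a\cap\beta$. For $\beta\in a^p$, we have $a\cap\beta=a^p\cap\beta$, and we let $d_\beta=d^p_\beta$. Let $u_\zeta=u^p_\zeta\cup u^q_\zeta$ for $\zeta\in s^p\cap s^q$. At the other coordinates in $s^p\cup s^q$, keep the one function that is given. Call the resulting tuple $r$. By induction on $\zeta$, $r\rest\zeta$ is a condition below $p\rest\zeta$ and $q\rest\zeta$; flatness gives clause (c). So $p$ and $q$ are compatible.
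\end{proof}

Let $\P=\P_{\lambda^+}$. By the lemma, $\P$ preserves cofinalities and stationary subsets of $\lambda$, and it adds no sequences of length less than $\nu$. We have $|\P_\eta|\le\lambda$ for $\eta<\lambda^+$. By the $\lambda$-c.c.\ and the usual bookkeeping, we can thus choose the names $\dot f_\eta$ so that every function from $E$ to $\nu$ in the extension by $\P$ is named by one of them. By items (4) and (5) of the lemma, the generic ladder system $\dot c$ then satisfies (i) and (ii) of Lemma \ref{lem:ladders}. It remains to deal with the stationary sets disjoint from $S_{\dot c}$.

\begin{lem}
\label{lem:reflection}
Assume $\FAp$. Then $\P$ forces that every stationary subset of $[\lambda]^\omega\setminus S_{\dot c}$ reflects to a member of $\calX_\lambda$.
\end{lem}

\begin{proof}
Let $p_0$ force that $\dot T$ is such a set. Let $\Q$ consist of all pairs $\kla{p,\vec x}$ such that:
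\begin{enumerate}[label=(Q\arabic*)]
\item $p\le p_0$, and $\vec x=\seq{x_i}{i\le\iota}$ is a continuous increasing sequence in $[\lambda]^\omega$, where $\iota<\omega_1$, such that the ordinals $\gamma_i=\sup x_i$ are strictly increasing,
\item if $i\le\iota$ and $\gamma_i\in E$, then $\gamma_i\in a^p$ and $c^p_{\gamma_i}\cap x_i$ is finite,
\item $a^p\sub\gamma_\iota+1$.
\end{enumerate}
The ordering is extension in the first coordinate and end-extension in the second. By putting a large successor ordinal into the next set of the sequence, we see:
\begin{enumerate}
\item[($*$)] If $\kla{p,\vec x}$ satisfies (Q1) and (Q2), $q\le p$ and $\alpha<\lambda$, then there is an $x'$ with $\alpha\in x'$ and $\kla{q,\vec x{}^\frown x'}\in\Q$.
\end{enumerate}

The poset $\Q$ is $\sigma$-closed. Given a decreasing $\omega$-sequence, let $p$ be the union of its first coordinates. If the second coordinates are eventually constant, we are done. Otherwise, let $x$ be the union of all the sets occurring in them, and let $\gamma=\sup x$. Then $a^p\sub\gamma$. If $\gamma\in E$, use Lemma \ref{lem:forcing}(4) to add a ladder at $\gamma$ that misses $x$. Appending $x$ now gives a lower bound. Together with ($*$), this shows that $\Q$ adds a continuous sequence of length $\omega_1$ with union $\lambda$.

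Let $\dot B$ name the set of all $i<\omega_1$ such that for some $\kla{p,\vec x}$ in the generic filter, $i\in\dom(\vec x)$ and $p\Vdash_\P\check x_i\in\dot T$. Fix a sufficiently large regular $\chi$.

\medskip
\noindent\emph{Claim 1:} $\Q$ forces that $\dot B$ is stationary.

Let $r\in\Q$, and let $\dot C$ name a club subset of $\omega_1$. Let $G$ be $\P$-generic and contain the first coordinate of $r$. In $\V[G]$, choose a countable $Z\prec\kla{H_\chi^\V,\in,G}$ with $\P,\Q,r,\dot C\in Z$ and $z=Z\cap\lambda\in\dot T^G$. Then $Z$ and $G\cap Z$ are in $\V$. There is a $q\in G$ that extends every member of $G\cap Z$, forces $\check z\in\dot T$, and has $\sup z\in a^q$. In particular, $q$ forces $\check z\notin S_{\dot c}$.

Suppose $\kla{p,\vec x}\in\Q\cap Z$, $p\in G$, and $D\in Z$ is dense in $\Q$. By ($*$), the first coordinates of the extensions of $\kla{p,\vec x}$ in $D$ are dense below $p$. So by elementarity, there is such an extension in $Z$ whose first coordinate is in $G\cap Z$. Working in $\V$, we can therefore build a decreasing $\omega$-sequence in $\Q\cap Z$ below $r$ that meets every dense set in $Z$ and has all of its first coordinates in $G\cap Z$. The union $\vec x$ of its second coordinates has length $\delta=Z\cap\omega_1$, and $\bigcup_{i<\delta}x_i=z$. The pair $\kla{q,\vec x{}^\frown z}$ satisfies (Q1) and (Q2). By ($*$), it yields a lower bound for the sequence, and this bound forces $\delta\in\dot C\cap\dot B$. This proves the claim.

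\medskip
Let $N$ and $K$ be given by Fact \ref{fact:FA}, with $\P,\dot T,E\in N$. Let $k$ be the set of first coordinates of members of $K$. It is directed, and by ($*$), it meets every dense open subset of $\P$ that belongs to $N$. The second coordinates form a continuous increasing sequence $\seq{x_i}{i<\omega_1}$ of members of $N$ whose union is $X=N\cap\lambda$. By genericity, for each $i\in\dot B^K$, some member of $k$ forces $\check x_i\in\dot T$. Since $\P$ adds no subsets of $\omega_1$, any lower bound for $k$ forces that $\dot T$ reflects to $X$. Such a bound extends $p_0$.

Let $\bigcup k=\kla{A,c,d,u}$. As $|k|\le\omega_1<\nu$, Lemma \ref{lem:forcing}(2) reduces our task to the following claim.

\medskip
\noindent\emph{Claim 2:} $A$ is free.

Choose a continuous increasing sequence $\seq{Z_i}{i<\omega_1}$ of countable elementary submodels of $\kla{N,\in,k}$, containing $\P$ and $E$, whose union is $N$. By passing to a club of indices, we may assume that each $z_i=Z_i\cap\lambda$ is one of the sets $x_j$. Then $\sup z_i\in X$. The set $k\cap Z_i$ meets every dense open subset of $\P$ in $Z_i$. Let
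\[A_i=\bigcup\{a^p\st p\in k\cap Z_i\},\]
so that $z_i\sub A_i\sub\sup z_i$. Each of $z_i$ and $A_i$ contains the ladder $c_\gamma$ of any of its elements $\gamma\in E$. We show:
\begin{enumerate}
\item[($\dagger$)] Let $\gamma\in A\cap E$, $\gamma\ne\sup z_i$. If $c_\gamma\cap A_i$ is infinite, then $\gamma\in A_i$. If $c_\gamma\cap z_i$ is infinite, then $\gamma\in z_i$.
\end{enumerate}
In either case, $\gamma<\sup z_i$, so we can pick $\alpha\in z_i$ above $\gamma$. The $d_\alpha$-tail of $c_\gamma$ meets a set $b\in Z_i$, where $b=a^p$ for some $p\in k\cap Z_i$ in the first case, and $b$ is a singleton in the second. In the extension by $\P$, the generic function $\dot d_\alpha$ separates $\alpha$, so the set of $\gamma'\in E\cap\alpha$ whose $\dot d_\alpha$-tail meets $b$ has size at most $|b|<\nu$. Hence some $q\in k\cap Z_i$ forces this set to be equal to a specific $b'\in Z_i$ with $b'\sub a^q$. Since $k$ is directed, $\gamma\in b'$. So $\gamma\in A_i$. In the second case, $b'=\{\gamma\}$, so $\gamma\in z_i$. This proves ($\dagger$).

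By ($\dagger$) and (Q2), each $z_i$ is $c$-closed. So $X=\bigcup_{i<\omega_1}z_i$ is free, by Observation \ref{obs:free}(2). It is also $c$-closed, because each of its countable subsets is contained in some $z_i$. Since $\sup z_i\in X$, ($\dagger$) now shows that $X\cup A_i$ is $c$-closed. The set $A_i$ is free, as witnessed by $d_{\sup z_i}$, so $X\cup A_i$ is free, by Observation \ref{obs:free}(1). The sets $X\cup A_i$ form a continuous increasing sequence with union $A$, and so $A$ is free.
\end{proof}

\begin{thm}
\label{thm:separation}
Assume $\GCH$ and $\FAp$. Let $\nu\ge\omega_2$ be regular and $\lambda=\nu^+$. Then there is a cofinality preserving forcing extension in which $\WRP(\lambda)$ holds and $\RP(\lambda)$ fails.
\end{thm}

\begin{proof}
Work in an extension by $\P$, and let $c$ be the generic ladder system. By Lemma \ref{lem:ladders}, $S_c$ is a counterexample to $\RP(\lambda)$.

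Let $T\sub[\lambda]^\omega$ be stationary. If $T\setminus S_c$ is stationary, then $T$ reflects, by Lemma \ref{lem:reflection}. Otherwise, Lemma \ref{lem:ladders} gives a $\gamma\in E$ such that $T\cap[\gamma]^\omega$ is stationary in $[\gamma]^\omega$. Let
\[T'=\{x\in[\lambda]^\omega\st x\cap\gamma\in T\text{ and }\sup x\notin E\}.\]
This set is stationary. Indeed, given $h:\lambda^{{<}\omega}\To\lambda$, pick $\beta\in S^\lambda_\omega\setminus E$ above $\gamma$ and closed under $h$. The stationary set $(T\cap[\gamma]^\omega)\up[\beta]^\omega$ has a member that is closed under $h$ and cofinal in $\beta$, and this member is in $T'$. Since $T'$ is disjoint from $S_c$, it reflects to some $X\in\calX_\lambda$, by Lemma \ref{lem:reflection}. Then $T$ reflects to $X\cap\gamma\in\calX_\lambda$.
\end{proof}

\begin{cor}
Assume that the existence of a supercompact cardinal is consistent, and let $2\le n<\omega$. Then neither of the implications
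\[\WRP(\omega_{n+1})\implies\RP(\omega_n)\implies\WRP(\omega_n)\]
can be reversed.
\end{cor}

\begin{proof}
For the second implication, use \cite{Krueger} if $n=2$, and Theorem \ref{thm:separation} with $\nu=\omega_{n-1}$ otherwise. For the first, start with a model of $\RP(\omega_n)$, and add a nonreflecting stationary subset of $S^{\omega_{n+1}}_\omega$ by initial segments. This adds no sequences of length $\omega_n=\omega_n^\omega$, so $\RP(\omega_n)$ is preserved. But $\WRP(\omega_{n+1})$ implies that every stationary subset of $S^{\omega_{n+1}}_\omega$ reflects (see \cite{Sakai:SSR}), so it fails in the extension.
\end{proof}

\section{Open questions}
\label{sec:questions}

By Corollary \ref{cor:large}, the first case not covered by our method is that of a stationary $S\sub[\aleph_{\omega+1}]^\omega$ with $\mu(S)=\aleph_\omega$.

\begin{question}
Does $\WRP$ imply $\RP(\aleph_{\omega+1})$? Does it imply $\RP$?
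\end{question}

Theorem \ref{thm:separation} and Krueger's theorem concern successors of regular cardinals only.

\begin{question}
Can $\WRP(\lambda)$ hold while $\RP(\lambda)$ fails, if $\lambda$ is inaccessible or the successor of a singular cardinal?
\end{question}

Finally, the semistationary reflection principle is weaker than $\WRP$, but it still implies $\WRP(\omega_2)$; see \cite{Sakai:SSR}.

\begin{question}
Does the semistationary reflection principle imply $\RP(\omega_2)$?
\end{question}

\end{document}
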